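\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restatemain}{Theorem~\ref{thrm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\yG}{{}_yG}
\newcommand{\yGy}{{}_yG_y}
\newcommand{\yK}{{}_yK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\F}{F}

\numberwithin{equation}{section}

\begin{document}

\title[The BNSR-invariants of the Lodha--Moore groups]
{A short computation of the BNSR-invariants\\ of the Lodha--Moore groups}
\author{Claude}
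\date{Autonomous unpublished manuscript}

\begin{abstract}
Lodha and Zaremsky proved that the higher Bieri--Neumann--Strebel--Renz invariants of each Lodha--Moore group all equal the second one, by applying discrete Morse theory to Lodha's cluster complex. We give a short algebraic proof that uses neither tool. The point is that the base of a known ascending HNN decomposition can be enlarged by a central factor $\Z$, and that the characters which required Morse theory are non-zero on this factor.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The four Lodha--Moore groups $G$, $\yG$, $G_y$, and $\yGy$ are relatives of Thompson's group $F$ originating in \cite{LM16}. They are non-amenable and have no non-abelian free subgroups. By a theorem of Lodha \cite{Lod20} they are of \emph{type $\F_\infty$}, that is, they have classifying spaces with finitely many cells in each dimension.

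A group $\Gamma$ of type $\F_\infty$ has a descending sequence of Bieri--Neumann--Strebel--Renz (BNSR) invariants $\Sigma^n(\Gamma)$, which govern the finiteness properties of the subgroups containing $[\Gamma,\Gamma]$. For the Lodha--Moore groups, Zaremsky \cite{Zar16} determined $\Sigma^1$ and $\Sigma^2$. He also reduced the computation of the higher invariants to a conjecture, namely that the kernel of a certain character $\psi\colon G\to\Z$ is of type $\F_\infty$. Lodha and Zaremsky \cite{LZ23} settled the conjecture and so obtained the following result, of which we give a new proof.

\begin{restatemain}
If $H$ is one of the four Lodha--Moore groups, then $\Sigma^n(H)=\Sigma^2(H)$ for all $n\ge 2$.
\end{restatemain}

The proof in \cite{LZ23} takes place in the cluster complex of \cite{Lod20}. It uses the contractibility of this complex, the structure of its cells and links, and an adapted version of Bestvina--Brady Morse theory. We replace all of this by one observation. The group $G$ is an ascending HNN extension, with stable letter $x$, of a subgroup $B\cong\yG$ supported on the right half of the Cantor set. The generator $y_{01}$ is supported on the left half, so it commutes with $B$, and $x$ conjugates it into $B$. Hence $G$ is also an ascending HNN extension of
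\[
B\times\langle y_{01}\rangle\cong \yG\times\Z.
\]
The character $\psi$ is non-zero on the center of this larger base. Two standard facts now put $[\pm\psi]$ in every $\Sigma^n$, first of the base and then of $G$. The same argument treats all characters involving $\psi$ at once, so we do not need the reduction from \cite{Zar16} either.

Let us say what is borrowed. The HNN decompositions in Section~\ref{sec:hnn} are Zaremsky's \cite{Zar16}, and we include their short proofs. For characters not involving $\psi$ we follow the argument of Bieri, Geoghegan, and Kochloukova for $F$ \cite{BGK10}, whose methods were brought to the Lodha--Moore groups in \cite{Zar16}. Elements supported far to the left also occur in \cite{LZ23}, where they provide cone points in links. The new step is to absorb one such element into the base (Lemma~\ref{lem:enlarge}).

The proof quotes three facts about the groups, all older than \cite{LZ23}: the description of their characters, the exclusion of an arc from $\Sigma^2$, and the fact that $G$ is of type $\F_\infty$. The last of these is needed even to state the theorem. We use only its statement, for which Farley \cite{Far26} has given a second proof.

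Section~\ref{sec:groups} introduces the groups and their characters. Section~\ref{sec:bnsr} collects the general facts about BNSR-invariants and proves the lemma on enlarging the base. Section~\ref{sec:hnn} verifies the decompositions, and Section~\ref{sec:main} proves the theorem.

\section{The Lodha--Moore groups}\label{sec:groups}

Let $C=\{0,1\}^\N$, with homeomorphisms acting on the right. The homeomorphism $x$, and recursively the homeomorphism $y$ and its inverse, are given by the following rules, where $\eta\in C$:
\[
\begin{array}{rlll}
x\colon & 00\eta\mapsto 0\eta, & 01\eta\mapsto 10\eta, & 1\eta\mapsto 11\eta,\\[2pt]
y\colon & 00\eta\mapsto 0(\eta\cdot y), & 01\eta\mapsto 10(\eta\cdot y^{-1}), & 1\eta\mapsto 11(\eta\cdot y),\\[2pt]
y^{-1}\colon & 11\eta\mapsto 1(\eta\cdot y^{-1}), & 10\eta\mapsto 01(\eta\cdot y), & 0\eta\mapsto 00(\eta\cdot y^{-1}).
\end{array}
\]
For $g\in\Homeo(C)$ and a finite binary word $s$, let $g_s$ send $s\eta$ to $s(\eta\cdot g)$ and fix every point outside $sC$. In particular $g_\emptyset=g$. The map $\iota(g)=g_1$ is an injective endomorphism of $\Homeo(C)$, and $\iota(g_s)=g_{1s}$.

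\begin{definition}[Lodha--Moore groups]
Each of the following groups is generated by all the $x_s$ together with some of the $y_s$. For $\yGy$ we take all the $y_s$. For $G_y$ we omit the $y_{0^k}$, for $\yG$ we omit the $y_{1^k}$, and for $G$ we omit both families. Here $k\ge0$, so $y_\emptyset$ is a generator of $\yGy$ only.
\end{definition}

The word ``generator'' will always refer to these generating sets. Elements with disjoint supports commute. The only other relations we need are the following, which can be read off from the rules above; in the first line $g$ is any homeomorphism.
\begin{gather}
x^{-1}g_{00s}\,x=g_{0s},\qquad x^{-1}g_{01s}\,x=g_{10s},\qquad x^{-1}g_{1s}\,x=g_{11s},\label{eq:conj}\\
x^2=x_0\,x\,x_1,\qquad y_s=x_s\,y_{s0}\,y_{s10}^{-1}\,y_{s11}.\label{eq:expand}
\end{gather}

\begin{theorem}\cite{Lod20}\label{thrm:Finfty}
The group $G$ is of type $\F_\infty$.
\end{theorem}

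\subsection{Characters}

A \emph{character} is a homomorphism to $\R$. Abelianizing the presentations from \cite{LM16} shows that for each Lodha--Moore group $H$ the space $\Hom(H,\R)$ has a basis $\lambda,\rho,\psi$ as follows; see \cite[Section~1]{Zar16}. Each character vanishes on all generators not listed for it, and $k$ ranges over the non-negative integers.
\[
\begin{array}{c|c|c|c}
H & \lambda & \rho & \psi\\ \hline
G    & x_{0^k}\mapsto -1 & x_{1^k}\mapsto 1  & y_s\mapsto 1\\
G_y  & x_{0^k}\mapsto -1 & y_{1^k}\mapsto -1 & y_s\mapsto 1\\
\yG  & y_{0^k}\mapsto 1  & x_{1^k}\mapsto 1  & y_s\mapsto 1\\
\yGy & y_{0^k}\mapsto 1  & y_{1^k}\mapsto -1 & y_s\mapsto 1
\end{array}
\]
In the notation of \cite{Zar16,LZ23}, $\lambda$ is $\chi_0$ or $\psi_0$, and $\rho$ is $\chi_1$ or $-\psi_1$.

Let $\sigma$ be conjugation by the homeomorphism of $C$ that exchanges the digits $0$ and $1$. This exchange turns the rules for $x^{\pm1}$ and $y^{\pm1}$ into those for $x^{\mp1}$ and $y^{\mp1}$. Therefore $\sigma(x_s)=x_{\bar s}^{-1}$ and $\sigma(y_s)=y_{\bar s}^{-1}$, where $\bar s$ is $s$ with the digits exchanged. It follows that $\sigma$ preserves $G$ and $\yGy$ and interchanges $\yG$ and $G_y$. By the table, each isomorphism $\sigma\colon H\to\sigma(H)$ satisfies
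\begin{equation}\label{eq:symmetry}
\lambda\circ\sigma=\rho\qquad\text{and}\qquad\rho\circ\sigma=\lambda.
\end{equation}

\section{BNSR-invariants and ascending HNN extensions}\label{sec:bnsr}

\subsection{BNSR-invariants}

The invariants were introduced in \cite{BNS87,BR88}, and our conventions are those of \cite{BGK10}. Let $\Gamma$ be of type $\F_\infty$. For a non-zero character $\chi$ of $\Gamma$, write $[\chi]$ for its class up to positive scaling.

\begin{definition}[BNSR-invariants]
Let $Y$ be the universal cover of a $K(\Gamma,1)$ with one vertex and finitely many cells in each dimension. Identify its vertex set with $\Gamma$, acting on the left, and let $Y_r$ be the full subcomplex on $\{g\mid\chi(g)\ge r\}$. Then $[\chi]\in\Sigma^n(\Gamma)$ if for some $r\le0$ the inclusion $Y_0\to Y_r$ is trivial on $\pi_k$ for all $k<n$. We put $\Sigma^\infty(\Gamma)=\bigcap_n\Sigma^n(\Gamma)$.
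\end{definition}

We will not use the definition directly, beyond the inclusions $\Sigma^{n+1}(\Gamma)\subseteq\Sigma^n(\Gamma)$. Our first tool is the following.

\begin{theorem}\cite[Lemma~2.1]{MMV98}\label{thrm:center}
If $\Gamma$ is of type $\F_\infty$ and $\chi$ is non-zero on the center of $\Gamma$, then $[\chi]\in\Sigma^\infty(\Gamma)$.
\end{theorem}

\subsection{Ascending HNN extensions}

For $B\le\Gamma$ and $t\in\Gamma$, we write $\Gamma=B*_t$ if
\[
\Gamma=\langle B,t\rangle,\qquad t^{-1}Bt\le B,\qquad\text{and}\qquad t^k\notin B\text{ for all }k\ne0.
\]
In this case $\Gamma$ is the ascending HNN extension with base $B$ and stable letter $t$. Indeed, every element of the abstract extension has the form $t^ibt^{-j}$ with $b\in B$, and by the last condition such an element is trivial in $\Gamma$ only if $i=j$ and $b=1$. If $B$ is of type $\F_\infty$ then so is $\Gamma$, since it has a mapping torus of a $K(B,1)$ as a classifying space.

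Our second tool goes back to Meinert \cite{Mei96,Mei97}.

\begin{theorem}\cite[Theorems~2.1 and~2.3]{BGK10}\label{thrm:hnn}
Let $\Gamma=B*_t$ with $B$ of type $\F_\infty$, and let $\chi$ be a character of $\Gamma$. Each of the following conditions implies $[\chi]\in\Sigma^\infty(\Gamma)$:
\begin{enumerate}
\item $\chi|_B=0$ and $\chi(t)>0$;
\item $\chi|_B\ne0$ and $[\chi|_B]\in\Sigma^\infty(B)$.
\end{enumerate}
\end{theorem}

The next lemma takes the place of Morse theory.

\begin{lemma}[Enlarging the base]\label{lem:enlarge}
Let $\Gamma=B*_t$ with $B$ of type $\F_\infty$. Suppose that $z\in\Gamma$ centralizes $B$ and that $t^{-1}zt\in B$. Then $[\chi]\in\Sigma^\infty(\Gamma)$ for every character $\chi$ with $\chi(z)\ne0$.
\end{lemma}

\begin{proof}
Put $A=\langle B,z\rangle$. Then $\Gamma=\langle A,t\rangle$ and $t^{-1}At\le B\le A$. If $t^k\in A$, then $t^k=t^{-1}t^kt\in B$, so $k=0$. Thus $\Gamma=A*_t$. The subgroup $B$ is normal in $A$ with cyclic quotient, so $A$ is of type $\F_\infty$. Since $z$ is central in $A$, Theorem~\ref{thrm:center} gives $[\chi|_A]\in\Sigma^\infty(A)$. Now apply Theorem~\ref{thrm:hnn}(2) with base $A$.
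\end{proof}

\section{HNN decompositions of the Lodha--Moore groups}\label{sec:hnn}

Let $K$ be $G$ or $G_y$, and let $\yK$ be $\yG$ or $\yGy$ respectively. Comparing generating sets, we see that $\iota(\yK)$ is generated by exactly those generators of $K$ whose subscripts begin with $1$.

\begin{proposition}\cite[Section~2]{Zar16}\label{prop:decomp}
We have
\[
K=\iota(\yK)*_x\qquad\text{and}\qquad \yK=K*_{y_0^{-1}}.
\]
Thus each Lodha--Moore group $H$ has a decomposition $H=B*_t$ whose base is again a Lodha--Moore group, where we identify $\iota(\yK)$ with $\yK$ via $\iota$. Moreover $\lambda(B)=0$ and $\lambda(t)=-1$, and the character $\rho$ of $H$ restricts to the character $\rho$ of $B$.
\end{proposition}

\begin{proof}
The claims about $\lambda$ and $\rho$ are immediate from the table, and they show that no non-zero power of $t$ lies in $B$. It remains to check that $H=\langle B,t\rangle$ and $t^{-1}Bt\le B$.

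First let $H=K$, $B=\iota(\yK)$, and $t=x$. A generator of $K$ other than $x$ whose subscript does not begin with $1$ has the form $x_{0^k}$, $x_{0^k1s}$, or $y_{0^k1s}$, with $k\ge1$. By \eqref{eq:conj}, a power of $x$ conjugates it to $x_0$, $x_{10s}$, or $y_{10s}$ respectively. The last two lie in $B$, and $x_0=x^2x_1^{-1}x^{-1}$ by \eqref{eq:expand}. Hence $K=\langle B,x\rangle$. Also, \eqref{eq:conj} gives
\[
x^{-1}Bx=\iota(B)\le\iota(K)\le\iota(\yK)=B.
\]

Next let $H=\yK$, $B=K$, and $t=y_0^{-1}$. The generators of $\yK$ that are not generators of $K$ are the $y_{0^k}$ with $k\ge1$, and also $y$ if $K=G_y$. The former are conjugates of $y_0$ by powers of $x$, and $y=xy_0y_{10}^{-1}y_{11}$. Hence $\yK=\langle K,y_0\rangle$. We have just seen that $K$ is generated by $x$ and $\iota(\yK)$. The element $y_0$ centralizes $\iota(\yK)$, and by \eqref{eq:conj} and \eqref{eq:expand},
\begin{equation}\label{eq:y0}
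y_0\,x\,y_0^{-1}=y_0\,y_{00}^{-1}\,x=x_0\,y_{010}^{-1}\,y_{011}\,x\in K.
\end{equation}
Therefore $y_0Ky_0^{-1}\le K$.
\end{proof}

In particular all four groups are of type $\F_\infty$. This passes from $G$ (Theorem~\ref{thrm:Finfty}) to $\yG=G*_{y_0^{-1}}$, then to $G_y=\sigma(\yG)$, and then to $\yGy=G_y*_{y_0^{-1}}$.

\section{The BNSR-invariants of the Lodha--Moore groups}\label{sec:main}

We begin with the one part of the computation of $\Sigma^2$ that we need.

\begin{theorem}\cite[Section~5]{Zar16}\label{thrm:arc}
Let $H$ be a Lodha--Moore group. If $a,b\ge0$ are not both zero, then $[a\lambda+b\rho]\notin\Sigma^2(H)$.
\end{theorem}

\begin{remark}
This too follows quickly from Proposition~\ref{prop:decomp}. Both decompositions have $t^{-1}Bt\ne B$. In the first, $y_{10}\notin x^{-1}Bx$, since the latter is supported in $11C$. In the second, \eqref{eq:y0} shows that the character $\lambda$ of $K$ is even on $y_0Ky_0^{-1}$, whereas $\lambda(x)=-1$. If $\Gamma=B*_t$ with $B$ finitely generated and $t^{-1}Bt\neq B$, then a character that kills $B$ and is negative on $t$ has its class outside $\Sigma^1(\Gamma)$ \cite[Theorem~2.1]{BGK10}. So $[\lambda]\notin\Sigma^1(H)$, and $[\rho]\notin\Sigma^1(H)$ by \eqref{eq:symmetry}. Finally, in a finitely presented group without non-abelian free subgroups, such as $H$ \cite{LM16}, the convex hull of two classes outside $\Sigma^1$ lies outside $\Sigma^2$ \cite[Theorem~A1]{Koc02}.
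\end{remark}

\begin{theorem}\label{thrm:main}
If $H$ is one of the four Lodha--Moore groups, then $\Sigma^n(H)=\Sigma^2(H)$ for all $n\ge 2$.
\end{theorem}

\begin{proof}
Let $\chi=a\lambda+b\rho+c\psi$ be a character of $H$ with $[\chi]\in\Sigma^2(H)$. We must show that $[\chi]\in\Sigma^\infty(H)$. By Theorem~\ref{thrm:arc}, either $c\ne0$, or else $c=0$ and one of $a,b$ is negative. We show that each of these conditions on its own implies $[\chi]\in\Sigma^\infty(H)$.

\smallskip
\textbf{Case 1:} $c\ne0$. Then $\chi(y_{01})=c\ne0$. Let $K$ be the one of $G$, $G_y$ for which $H=K$ or $H=\yK$. The element $y_{01}\in K$ centralizes $\iota(\yK)$, because the supports are disjoint, and $x^{-1}y_{01}x=y_{10}\in\iota(\yK)$. Lemma~\ref{lem:enlarge}, applied to $K=\iota(\yK)*_x$, gives $[\chi|_K]\in\Sigma^\infty(K)$. If $H=K$ we are done. Otherwise $H=K*_{y_0^{-1}}$, and Theorem~\ref{thrm:hnn}(2) gives $[\chi]\in\Sigma^\infty(H)$.

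\smallskip
\textbf{Case 2:} $c=0$, and $a<0$ or $b<0$. By Proposition~\ref{prop:decomp} and Theorem~\ref{thrm:hnn}(1), the class $[-\lambda]$ lies in $\Sigma^\infty$ of each of the four groups. By \eqref{eq:symmetry}, so does $[-\rho]$. Again by \eqref{eq:symmetry}, after replacing $H$ by $\sigma(H)$ if necessary, we may assume that $b<0$. Write $H=B*_t$ as in Proposition~\ref{prop:decomp}. Then $B$ is a Lodha--Moore group and $\chi|_B=b\rho$, so $[\chi|_B]=[-\rho]\in\Sigma^\infty(B)$. Theorem~\ref{thrm:hnn}(2) gives $[\chi]\in\Sigma^\infty(H)$.
\end{proof}

The proof identifies the invariants explicitly: for $2\le n\le\infty$, the complement of $\Sigma^n(H)$ is the arc of classes $[a\lambda+b\rho]$ with $a,b\ge0$.

\subsection{Finiteness properties of normal subgroups}

The consequences for normal subgroups follow as in \cite{LZ23}.

\begin{corollary}
Let $H$ be a Lodha--Moore group. Then $\ker(\psi)$ is of type $\F_\infty$, and so is every finitely presented subgroup of $H$ containing $[H,H]$. Moreover, a normal subgroup of $G$ is of type $\F_\infty$ as soon as it is finitely presented.
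\end{corollary}

\begin{proof}
A subgroup $N\ge[H,H]$ is of type $\F_n$ exactly when $\Sigma^n(H)$ contains the class of every non-zero character vanishing on $N$ \cite[Theorem~1.1]{BGK10}. So the claim about $\ker(\psi)$ follows from Case~1 above, and the next claim from Theorem~\ref{thrm:main}. The last claim holds because all proper quotients of $G$ are abelian \cite{BLR18}.
\end{proof}

\end{document}
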